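\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\card[1]{\lvert #1\rvert}
\newcommand*\edges{\mathcal{E}}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the $\epsilon$-$t$-Net Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Jartoux, Keller, Smorodinsky and Yuditsky showed that a large enough hypergraph of VC-dimension $d$ has $O(\frac{d(1+\log t)}{\epsilon}\log\frac1\epsilon)$ disjoint $t$-sets of vertices such that every hyperedge covering an $\epsilon$ fraction of the vertices includes one of them. Their proof rests on the theorem on spanning cycles with optimal crossing number.

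We give a short proof, under the same requirement on the number of vertices, that quotes only the Sauer--Shelah lemma and the $\epsilon$-net theorem. It builds the $t$-sets by merging the parts of a partition, and it gives the smaller size $O(\frac d\epsilon\log\frac{2t}\epsilon)$.

We also show that if the required number of vertices may grow by a polylogarithmic factor, then a single extremal choice replaces most of this proof.
\end{abstract}

\noindent\textbf{Keywords:} epsilon-nets, VC-dimension, dual shatter function, crossing number.

\section{Introduction}

\subsection{Preliminaries}

\paragraph{Hypergraphs and VC-dimension.}
Let $H=(V,\edges)$ be a finite hypergraph on $n$ vertices. The \emph{traces} on a set $A\subseteq V$ are the sets $e\cap A$ with $e\in\edges$, and $A$ is \emph{shattered} if it has $2^{\card A}$ traces. The \emph{VC-dimension} of $H$ is the largest size of a shattered set. The \emph{shatter function} $\pi_H(m)$ is the largest number of traces on a set of at most $m$ vertices.

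\paragraph{Cells and the dual shatter function.}
A hyperedge $e$ \emph{splits} a set $X$ if both $X\cap e$ and $X\setminus e$ are non-empty. A list $F$ of hyperedges divides any $U\subseteq V$ into \emph{cells}: two vertices share a cell when they belong to the same members of $F$. The \emph{dual shatter function} $\pi^*_H(m)$ is the largest number of cells into which at most $m$ hyperedges divide $V$.

\subsection{The problem}

\begin{definition}[\cite{AJKSY}]
Fix $\epsilon\in(0,1)$ and an integer $t\geq1$, and call a hyperedge \emph{heavy} if it has at least $\epsilon n$ vertices. An \emph{$\epsilon$-$t$-net} is a family of $t$-element subsets of $V$ that has a member inside every heavy hyperedge.
\end{definition}

The case $t=1$ gives the $\epsilon$-nets of Haussler and Welzl \cite{HW87}. The main theorem of Alon et al.\ \cite{AJKSY} extends the $\epsilon$-net theorem to all $t$, and Keller and Smorodinsky \cite{KS} later applied it to Zarankiewicz's problem. Our aim is to prove it as directly as possible.

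\paragraph{Related work: low crossing numbers.}
The proof in \cite{AJKSY}, the only one we know of, cuts a spanning cycle of low crossing number into arcs of $t$ vertices and takes an $\frac\epsilon2$-net of the arcs. For this it bounds the VC-dimension of a hypergraph on $t$-subsets, using estimates for the inverse of the binary entropy function. The cycle is quoted from the literature. To obtain it one proves Haussler's packing lemma \cite{Haussler}, constructs a spanning tree by the reweighting method of Welzl and of Chazelle and Welzl \cite{Welzl,CW}, and turns the tree into a cycle; see \cite[Sec.~5.3--5.4]{Matousek}. Csik\'os and Mustafa \cite{CM} recently gave another construction, which picks pairs inside the cells of randomly sampled hyperedges. It also uses weights, and it loses logarithmic factors that the theorem cannot afford.

\subsection{Results}

\textbf{Notation:} logarithms are to base 2. The constant in $O(\cdot)$ is absolute, and subscripts list any parameters on which it may depend.

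\paragraph{Small $\epsilon$-$t$-nets by merging.}

\begin{theorem}\label{thm:main}
For all $C\geq 1$ and $d^*>1$ there is a constant $C_1=C_1(C,d^*)$ with the following property. Let $H$ have VC-dimension $d\geq1$ and satisfy $\pi^*_H(m)\leq Cm^{d^*}$ for all $m\geq1$. If $\epsilon\in(0,1)$, $t\geq1$ and $n\geq C_1\left(\frac{t-1}\epsilon\right)^{d^*}$, then $H$ has an $\epsilon$-$t$-net consisting of $O(\frac d\epsilon\log\frac{2t}\epsilon)$ pairwise disjoint sets.
\end{theorem}

Since $\log\frac{2t}\epsilon\leq(1+\log t)\log\frac2\epsilon$, this implies the main theorem of \cite{AJKSY}. (There, as usual, $\log\frac1\epsilon$ stands for $\log\frac2\epsilon$ when $\epsilon$ is close to $1$.) The condition $d^*>1$ is not written in their statement, but their proof uses it, and Remark~\ref{rem:one} shows that the statement is false for $d^*=1$.

Sections~\ref{sec:partition} and~\ref{sec:nets} contain the whole proof, which has three steps.
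\begin{enumerate}
\item Pairing vertices arbitrarily inside the cells of a few random hyperedges yields a pair that is rarely split. This takes the place of the packing lemma.
\item Merging parts along such pairs, until they reach size $t$, yields a partition of which every hyperedge splits few parts. No tree or cycle is built.
\item A sample of the parts is a net. Counting traces directly makes the VC-dimension of $t$-subsets and the entropy estimates unnecessary, and improves the size.
\end{enumerate}

This proof shortens the known route but is not independent of it. The plan of sampling from disjoint, rarely split $t$-sets is that of \cite{AJKSY}. The leave-one-out count in the first step comes from Haussler's and Chazelle's proofs of the packing lemma \cite{Haussler}, \cite[Sec.~5.3]{Matousek}, and the doubling weights in the second step come from \cite{Welzl,CW}.

\paragraph{A partition without weights or sampling.}
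Both of these devices can be dropped at the price of a logarithm.

\begin{theorem}\label{thm:log}
The conclusion of Theorem~\ref{thm:main} holds when $n\geq C_1\left(\frac t\epsilon\log\frac{2t}\epsilon\right)^{d^*}$, for a suitable $C_1=C_1(C,d^*)$.
\end{theorem}

This statement is weaker than Theorem~\ref{thm:main} and is included for its proof, given in Section~\ref{sec:log}. There the partition comes from a set of hyperedges that minimizes one potential. We have not seen this argument in the literature on crossing numbers.

\section{Construction of an Auxiliary Partition}\label{sec:partition}

From now on $H$ has VC-dimension $d\geq1$ and $\pi_H^*(m)\leq Cm^{d^*}$ for all $m\geq 1$, where $d^*>1$.

\subsection{Some preparatory results}

\paragraph{Sauer's lemma and the $\epsilon$-net theorem.}
These are the two results that we use without proof.

\begin{lemma}[\cite{Sauer,Shelah}]\label{lem:sauer}
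For every $m\geq d$ we have $\pi_H(m)\leq(3m/d)^d$.
\end{lemma}

\begin{theorem}[\cite{HW87}; in this form, {\cite[Appendix A2]{BEHW}}]\label{thm:HW}
Let $G$ be a finite hypergraph, let $\eta\in(0,1)$, and let $k\geq8/\eta$ be an integer with $2\pi_G(2k)<2^{\eta k/2}$. Then some set of at most $k$ vertices meets every hyperedge that contains more than an $\eta$ fraction of the vertices of $G$.
\end{theorem}

\paragraph{The constant $D$.}
Fix an integer $D=D(C,d^*)\geq1$ with $C(D+1)^{d^*}<2^{D+1}$, so that no $D+1$ hyperedges form $2^{D+1}$ cells. It follows, as in \cite{Assouad}, that $d<2^{D+1}$. Indeed, we could identify a shattered set of size $2^{D+1}$ with $\{0,1\}^{D+1}$, and hyperedges whose traces are the $D+1$ sets $\{a: a_i=1\}$ would form $2^{D+1}$ cells. Lemma~\ref{lem:sauer} now gives
\begin{equation}\label{eq:edges}
\log\card\edges\leq2^{D+1}\log(3n).
\end{equation}

\paragraph{Subgraphs of the cube.}
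Two vectors in $\{0,1\}^m$ are \emph{adjacent} if they differ in exactly one coordinate. Let $E(A)$ be the number of adjacent pairs in $A\subseteq\{0,1\}^m$. We recall the following fact with its proof.

\begin{lemma}[\cite{HLW}]\label{lem:cube}
Let $r\geq0$. If no projection of $A$ to $r+1$ coordinates is all of $\{0,1\}^{r+1}$, then $E(A)\leq r\card A$.
\end{lemma}

\begin{proof}
Use induction on $m$. If $m=0$ or $r=0$ then $\card A\leq1$. Otherwise let $A_0,A_1\subseteq\{0,1\}^{m-1}$ be the two slices of $A$ along the last coordinate. Their union satisfies the hypothesis with $r$, and their intersection with $r-1$. Hence
\begin{align*}
E(A)&=E(A_0)+E(A_1)+\card{A_0\cap A_1}\leq E(A_0\cup A_1)+E(A_0\cap A_1)+\card{A_0\cap A_1}\\
&\leq r\card{A_0\cup A_1}+r\card{A_0\cap A_1}=r\card A.\qedhere
\end{align*}
\end{proof}

\subsection{A pair that is rarely split}

Fix a set $U$ of $s\geq2$ vertices. For a hyperedge $e$ and a list $F$ of hyperedges, put
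\[
\err(e,F)=\sum_{c}\min\{\card{c\cap e},\card{c\setminus e}\},
\]
where $c$ runs over the cells of $F$ in $U$.

\begin{lemma}\label{lem:pairing}
If $F$ has at most $(s/2C)^{1/d^*}$ members, then $U$ contains at least $s/4$ disjoint pairs of which each hyperedge $e$ splits at most $\err(e,F)$.
\end{lemma}

\begin{proof}
There are at most $s/2$ cells (also when $F$ is empty). Pair up the vertices of each cell arbitrarily, leaving out at most one. A pair in the cell $c$ that is split by $e$ uses a vertex of $c\cap e$ and a vertex of $c\setminus e$.
\end{proof}

\begin{lemma}\label{lem:pair}
For every probability distribution on $\edges$, some pair of vertices of $U$ is split with probability at most $\delta_s=4D(2C/s)^{1/d^*}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor(s/2C)^{1/d^*}\rfloor$. Draw hyperedges $e_0,\dots,e_m$ independently, and let $F_i$ be this list with its $i$-th entry left out. Label each vertex of $U$ by its incidence vector in $\{0,1\}^{m+1}$, let $w(a)$ be the number of vertices labeled $a$, and let $A_j=\{a:w(a)\geq j\}$.

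A cell of $F_i$ consists of the vertices labeled $a$ or $b$, where $a$ and $b$ differ only in coordinate $i$. It contributes $\min\{w(a),w(b)\}$ to $\err(e_i,F_i)$. By the choice of $D$, Lemma~\ref{lem:cube} applies to each $A_j$ with $r=D$. Thus
\[
\sum_{i=0}^m\err(e_i,F_i)=\sum_{\{a,b\}\text{ adjacent}}\min\{w(a),w(b)\}=\sum_{j\geq1}E(A_j)\leq D\sum_{j\geq1}\card{A_j}=Ds.
\]
The $m+1$ terms on the left have the same expectation. We can therefore fix $F_0$ so that the expectation of $\err(e_0,F_0)$ over $e_0$ is at most $Ds/(m+1)$. One of the at least $s/4$ pairs that Lemma~\ref{lem:pairing} provides for $F_0$ is then split with probability at most $4D/(m+1)\leq\delta_s$.
\end{proof}

\subsection{A partition whose parts are rarely split}

\begin{definition}
A set of vertices is \emph{small} if it has fewer than $t$ elements. A \emph{$t$-partition} is a partition of $V$ into parts of size less than $2t$, at most one of which is small. Its \emph{crossing number} is the largest number of parts split by one hyperedge.
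\end{definition}

Given any partition, let $\sigma(e)$ be the number of parts that $e$ splits. Suppose that we merge the parts containing $x$ and $y$. Then
\begin{equation}\label{eq:merge}
\text{$\sigma(e)$ grows by at most $1$, and it grows only if $e$ splits $\{x,y\}$,}
\end{equation}
because growth means that $e$ splits the union of the two parts but neither part.

\begin{proposition}\label{prop:partition}
For every $t$ there is a $t$-partition with crossing number at most $C_2n^{1-1/d^*}$, where $C_2=C_2(C,d^*)\geq1$.
\end{proposition}

\begin{proof}
Start with the partition into singletons, and at all times give each hyperedge the weight $2^{\sigma(e)}$. While there are $s\geq2$ small parts, let $U$ consist of one vertex from each. Apply Lemma~\ref{lem:pair} to the distribution proportional to the weights, and merge the two parts that contain the resulting pair. Only small parts are merged, so we end with a $t$-partition.

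The total weight starts at $\card\edges$. By \eqref{eq:merge}, a step multiplies it by at most $1+\delta_s$, and each step decreases $s$. So at the end $2^{\sigma(e)}\leq\card\edges\prod_{s=2}^n(1+\delta_s)$ for every $e$. By \eqref{eq:edges}, and since $d^*>1$,
\[
\sigma(e)\leq 2^{D+1}\log(3n)+8D\,(2C)^{1/d^*}\sum_{s=2}^n s^{-1/d^*}=O_{C,d^*}(n^{1-1/d^*}).\qedhere
\]
\end{proof}

\section{Existence of Small $\epsilon$-$t$-Nets}\label{sec:nets}

\begin{proposition}\label{prop:net}
If $H$ has a $t$-partition with crossing number $\kappa$, and $\epsilon n\geq4t(\kappa+1)$, then $H$ has an $\epsilon$-$t$-net consisting of $O(\frac d\epsilon\log\frac{2t}\epsilon)$ pairwise disjoint sets.
\end{proposition}

\begin{proof}
Choose a $t$-subset, called a \emph{block}, in each part that is not small. There are at most $n/t$ blocks. Let $e$ be heavy. The parts that are small or split by $e$ hold fewer than $2t(\kappa+1)\leq\epsilon n/2$ vertices in total. Hence $e$ includes more than $\epsilon n/(4t)$ of the other parts, and so more than an $\epsilon/4$ fraction of the blocks.

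Let $G$ be the hypergraph whose vertices are the blocks and whose hyperedges are the sets $\{B: B\subseteq e\}$ for $e\in\edges$. Put $L=\log\frac{2t}\epsilon\geq1$ and $k=\lceil100\,dL/\epsilon\rceil\leq101\,dL/\epsilon$. Among $2k$ given blocks, those included in $e$ are determined by the trace of $e$ on their union. By Lemma~\ref{lem:sauer},
\[
2\pi_G(2k)\leq2\pi_H(2kt)\leq2\left(303\,L\,2^L\right)^d\leq2^{12dL}<2^{\epsilon k/8}.
\]
Theorem~\ref{thm:HW} with $\eta=\epsilon/4$ now gives at most $k$ blocks such that every heavy hyperedge includes one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=1$, apply the second paragraph of the last proof with the singletons as blocks. For $t\geq2$, let $C_1=(16C_2)^{d^*}$. Then $\epsilon n^{1/d^*}\geq16C_2(t-1)\geq8C_2t$, so the partition of Proposition~\ref{prop:partition} satisfies
\[
4t(\kappa+1)\leq8C_2t\,n^{1-1/d^*}\leq\epsilon n,
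\]
and Proposition~\ref{prop:net} applies.
\end{proof}

\begin{remark}\label{rem:one}
The theorem fails for $d^*=1$. Let $V$ be the nodes of a complete binary tree with $h\geq3$ levels, and let the hyperedges be the root-to-leaf paths. Given $m$ paths, the sets of those passing through the various nodes form a laminar family, so $\pi^*_H(m)\leq2m$. Take $t=2$ and $\epsilon=h/n$. All paths are heavy, and $n\geq C_1/\epsilon$ as soon as $h\geq C_1$.

However, no family of disjoint pairs is an $\epsilon$-$2$-net. Walk down from the root, and whenever the current node is paired with a descendant, move to the child whose subtree does not contain that descendant. The resulting path includes none of the pairs.
\end{remark}

\section{Deterministic Construction of the Partition}\label{sec:log}

We now prove Theorem~\ref{thm:log}. The next lemma replaces the constant $D$, Lemmas~\ref{lem:cube} and~\ref{lem:pair}, and the weights. It is an entropy increment argument, of the kind used for regularity lemmas \cite{Tao}. A related logarithmic potential appears in \cite{CM}, where it is combined with weights and random sampling.

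\begin{lemma}\label{lem:entropy}
Let $U$ be a set of $s\geq2$ vertices and let $\lambda_s=(2C)^{1/d^*}s^{1-1/d^*}\log s$. Then $U$ contains at least $s/4$ disjoint pairs of which each hyperedge splits at most $\lambda_s$.
\end{lemma}

\begin{proof}
Write $c_F(x)$ for the cell of $F$ in $U$ that contains $x$, and choose $F\subseteq\edges$ minimizing
\[
\lambda_s\card F+\sum_{x\in U}\log\card{c_F(x)}.
\]
Comparison with the empty set gives $\card F\leq(s\log s)/\lambda_s=(s/2C)^{1/d^*}$. Adding a hyperedge $e$ to $F$ enlarges no cell, and it at least halves the cells of $\err(e,F)$ vertices, namely those on the smaller side of each split. So $\err(e,F)\leq\lambda_s$ by minimality, and Lemma~\ref{lem:pairing} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Start with singletons. While there are $s\geq2$ small parts, apply Lemma~\ref{lem:entropy} to one vertex from each, and merge along all the resulting pairs. This leaves at most $3s/4$ small parts, and by \eqref{eq:merge} it increases each $\sigma(e)$ by at most $\lambda_s$. Summing a geometric series, we obtain a $t$-partition with $\kappa=O_{C,d^*}(n^{1-1/d^*}\log n)$. Proposition~\ref{prop:net} applies once $n^{1/d^*}/\log n$ exceeds a suitable multiple of $t/\epsilon$, depending on $C$ and $d^*$. This follows from the assumption on $n$ when $C_1$ is large enough.
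\end{proof}

\section{Discussion and Open Problems}

The two constructions obtain different guarantees from $m$ hyperedges. Lemma~\ref{lem:pair} makes $\err(e,F)$ at most $Ds/m$ on average over $e$, while the argument of Lemma~\ref{lem:entropy} makes it at most $(s\log s)/m$ for every $e$. We do not know whether there is always a list of $m$ hyperedges with $\err(e,F)=O_D(s/m)$ for every $e$. A direct proof of this would remove the weights from the proof of Theorem~\ref{thm:main} as well.

\end{document}
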